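\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem*{thma}{Theorem 1'}
\newtheorem*{thmb}{Theorem 2'}
\newtheorem*{thmc}{Theorem 3'}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\def\Id{\mathrm{Id}}
\def\Leb{\mathrm{Leb}}

\title{\textbf{Generic perturbations of linear integrable Hamiltonians:\\ a short proof from one fixed point}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bounemoura proved three theorems on generic perturbations of a linear integrable Hamiltonian. For a resonant frequency, the actions drift at the fastest possible rate. For a non-resonant frequency, invariant tori fill all but an exponentially small measure, and the actions are stable for a doubly exponentially long time. We give short proofs of the three theorems which quote no normal form theorem, no KAM theorem and no Nekhoroshev theorem. The first is a direct consequence of equidistribution. The other two rest on one normal form with exponentially small remainder, obtained without iteration by applying Brouwer's theorem to a polynomial generating function.
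\end{abstract}

\section{Introduction}\label{s1}

Fix $n\geq2$ and a bounded convex open set $B\subset\R^n$, and write $\T^n=\R^n/\Z^n$. We study the equations $\dot\theta=\partial_IH$, $\dot I=-\partial_\theta H$ for
\[ H(\theta,I)=\alpha\cdot I+\eps f_\eps(\theta,I),\qquad(\theta,I)\in\T^n\times B, \]
where $\alpha\in\R^n\setminus\{0\}$ and $\eps>0$ is small. If $\alpha\cdot I$ were replaced by a suitably non-linear function, the KAM theorem (\cite{Arn63}, \cite{Pos82}) would confine most solutions to invariant tori, and the theorem of Nekhoroshev (\cite{Nek77}, \cite{Nek79}) would confine the actions of all solutions for an exponentially long time. A linear function satisfies the hypotheses of neither.

Bounemoura \cite{Bou16} found out what happens for a generic perturbation. Suppose that $\alpha$ is resonant, meaning that $k\cdot\alpha=0$ for some non-zero $k\in\Z^n$. Then the actions move by a fixed amount in a time of order $\eps^{-1}$. Suppose instead that $\alpha$ is non-resonant. Then invariant tori fill everything but a set of measure $e^{-c\Delta}$, and the actions vary by $O(\Delta^{-1})$ during a time $\exp\exp(c\Delta)$. Here $\Delta$ tends to infinity as $\eps\to0$, at a rate given by the arithmetic of $\alpha$.

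The proofs in \cite{Bou16} combine four substantial results: the two normal form theorems of \cite{Bou13a} and \cite{Bou13b}, the KAM theorem with measure estimate, and Nekhoroshev's theorem for steep Hamiltonians. The purpose of this paper is to prove the three theorems without any of them. We use only Cauchy's estimates, the fixed point theorems of Banach and Brouwer, and the equidistribution of linear flows on a torus.

The main simplification concerns normal forms. A remainder of size $e^{-cK}$ is usually reached by composing about $K$ transformations on shrinking domains (\cite{Nek77}, \cite{Nei84}, \cite{Pos93}). We look for a single generating function, which is a polynomial of degree at most $K$ in each angle \emph{and} each action. On such polynomials a derivative costs a factor $K$ and no loss of domain. The truncated conjugacy equation is then a fixed point problem in a finite-dimensional ball, so we only have to check that the ball is mapped into itself. The remainder is the tail of a convergent series. This one statement, Proposition~\ref{nf}, does all the analytic work in the non-resonant case. Applied on a ball of fixed size, it makes the perturbation exponentially small. Applied on very small balls, it gives the invariant tori, and it gives the stability estimate by an induction on the number of resonances at one point of an orbit. No covering by resonant blocks and no Whitney extension is needed. The resonant case needs no change of coordinates at all.

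Several ideas come from earlier work. The plan of first making the perturbation exponentially small, and then using the non-linearity of its average, is that of \cite{Bou16}; for the double exponential it goes back to Morbidelli and Giorgilli \cite{MG95}. The closest precedent we know for the proof of Proposition~\ref{nf} is due to Yu and Li \cite[Lemma 3.1]{YL26}. They solve a Fourier-truncated Hamilton--Jacobi equation by a contraction in a weighted Fourier algebra, in the case where no resonant harmonics are kept. When there are such harmonics, they iterate Lie transforms \cite[Lemma 3.2]{YL26}. What we add is the truncation in the actions, which lets one fixed point treat every space of resonances. Other substitutes for the iteration are continuous and discrete averaging (\cite{Xue12}, \cite{GV24}). Section~\ref{s4} is first-order averaging in the manner of Krylov and Bogolyubov. Section~\ref{s5} is a version of Arnold's scheme \cite{Arn63}; tori are obtained by repeating a non-resonant normal form in \cite{DG96} and \cite{GM97}. The mechanism of Section~\ref{s6}, by which steepness forces a drifting orbit to lose a resonance, is Nekhoroshev's (see also \cite{GCB16}). Arguments that follow a single orbit appear in \cite{Nie04}, \cite{BN12}, \cite{BFN15} and \cite{YL26}.

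\section{Main results}\label{s2}

All the theorems of this section are those of \cite{Bou16}; three points of formulation are discussed in \S\ref{comments}. We write $|\cdot|$ for the supremum norm and the norms it induces, and $|k|_1=\sum_i|k_i|$. Balls are taken for $|\cdot|$, and $B-c$ is the set of centres of the open balls of radius $c$ contained in $B$. We normalize $|\alpha|=1$ and put $f=f_0$. No constant depends on $\eps$. How small $\eps$ has to be depends also on the speed of the convergence assumed in each theorem. The genericity of the conditions below is discussed in \cite{Bou16} and plays no role in the proofs.

\subsection{Resonant case}

After a linear change of coordinates, a resonant frequency has the form $(0,\tilde\alpha)$, and we assume
\begin{equation}\label{Hres}\tag{$H_{res}$}
\alpha=(0,\tilde\alpha)\in\R^d\times\R^{n-d},\quad 1\leq d\leq n-1,\quad\tilde\alpha\text{ non-resonant},\quad|f_\eps|_{C^2(\T^n\times\bar B)}\leq1.
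\end{equation}
This is one derivative less than in \cite{Bou16}. Split $\theta=(\bar\theta,\tilde\theta)\in\T^d\times\T^{n-d}$, let $\bar f_\eps(\bar\theta,I)$ be the average of $f_\eps$ over $\tilde\theta$, and put $\bar f=\bar f_0$. The local and global conditions are as follows.

\medskip
$(G1)$ $\partial_{\bar\theta}\bar f(\bar\theta_*,I_*)\neq0$ at some point $(\bar\theta_*,I_*)\in\T^d\times B$.

$(G1')$ The function $\bar f(\cdot,I)$ is non-constant for every $I\in\bar B$.

\begin{theorem}\label{thm1}
Assume \eqref{Hres}, $(G1)$ and $\partial_{\bar\theta}\bar f_\eps(\bar\theta_*,I_*)\to\partial_{\bar\theta}\bar f(\bar\theta_*,I_*)$ as $\eps\to0$. There are $c_1,c_2>0$ and an open ball $B_*\subset B-c_1$ such that, for small $\eps>0$, every $I_0\in B_*$ is the initial action of a solution satisfying
\[ |I(\tau)-I_0|\geq c_1,\qquad\tau=c_2\eps^{-1}. \]
\end{theorem}

\begin{thma}
Assume \eqref{Hres}, $(G1')$ and $\bar f_\eps\to\bar f$ in $C^1(\T^d\times\bar B)$. Then the same conclusion holds for every $I_0\in B-c_1$.
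\end{thma}

\subsection{Non-resonant case}

We now fix $0<r,s\leq1$ and assume
\begin{equation}\label{Hnon}\tag{$H_{nonres}$}
\begin{cases}
\alpha\text{ is non-resonant},\\
f_\eps\text{ is real-analytic and }|f_\eps|\leq1\text{ on }\{|\mathrm{Im}\,\theta|<s\}\times\{I\in\C^n\;|\;\mathrm{dist}(I,B)<r\}.
\end{cases}
\end{equation}
The arithmetic of $\alpha$ enters through
\[ \Psi_\alpha(Q)=\max_{k\in\Z^n,\ 0<|k|\leq Q}|k\cdot\alpha|^{-1},\qquad\Delta_\alpha(x)=\sup\{Q\geq1\;|\;Q\Psi_\alpha(Q)\leq x\}. \]
We abbreviate $\Delta:=\Delta_\alpha(\eps^{-1})$, which tends to infinity as $\eps\to0$. Since $\Psi_\alpha(Q)^{-1}\geq\eps Q$ for $1\leq Q<\Delta$, we have
\begin{equation}\label{div}
|k\cdot\alpha|\geq\eps\Delta\qquad\text{for }k\in\Z^n,\ 0<|k|<\Delta.
\end{equation}
Here $\bar f_\eps(I)$ is the average of $f_\eps$ over $\T^n$, and again $\bar f=\bar f_0$. The conditions for invariant tori are as follows.

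\medskip
$(G2)$ $\nabla^2\bar f(I_*)$ is invertible at some point $I_*\in B$.

$(G2')$ $\nabla\bar f$ maps $\bar B$ diffeomorphically onto its image.

\begin{theorem}\label{thm2}
Assume \eqref{Hnon}, $(G2)$ and $\nabla^2\bar f_\eps(I_*)\to\nabla^2\bar f(I_*)$. There are $c,C>0$ and an open ball $B_*\subset B$ such that, for small $\eps>0$, there is a union $\mathcal K_\eps$ of real-analytic Lagrangian quasi-periodic invariant tori of $H$, lying within distance $C\Delta^{-1}$ of $\T^n\times B_*$, with
\[ \Leb\big((\T^n\times B_*)\setminus\mathcal K_\eps\big)\leq Ce^{-c\Delta}\,\Leb(\T^n\times B_*). \]
Here $\Leb$ is Lebesgue (outer) measure.
\end{theorem}

\begin{thmb}
Assume \eqref{Hnon}, $(G2')$ and $\bar f_\eps\to\bar f$ in $C^2(\bar B)$. Then the same conclusion holds with $B$ in place of $B_*$.
\end{thmb}

For the last result, let $P_2(n,m)$ be the space of real polynomials in $n$ variables whose monomials have degrees between $2$ and $m$. Let $T_2^mg(I)\in P_2(n,m)$ be the corresponding part of the Taylor series of a function $g$ at $I$. We write $\Pi_\Lambda$ for the orthogonal projection onto a subspace $\Lambda$. The next notion is from \cite{BFN15}, after \cite{Nek73}.

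\begin{definition}\label{ss}
A polynomial $P_0\in P_2(n,m)$ is stably steep if there are $\kappa,\xi_0>0$ such that
\[ \max_{0\leq\ell\leq\xi}\ \min_{x\in\Lambda,\ |x|=\ell}|\Pi_\Lambda\nabla P(x)|>\kappa\xi^{m-1} \]
for all $P$ in a neighbourhood of $P_0$, all subspaces $\{0\}\neq\Lambda\subsetneq\R^n$ and all $0<\xi\leq\xi_0$.
\end{definition}

Let $m\geq2$. (The bound $m\geq[n^2/2+2]$ imposed in \cite{Bou16} matters only for genericity.)

\medskip
$(G3)$ $T_2^m\bar f(I_*)$ is stably steep at some point $I_*\in B$.

$(G3')$ $T_2^m\bar f(I)$ is stably steep for every $I\in\bar B$.

\begin{theorem}\label{thm3}
Assume \eqref{Hnon}, $(G3)$ and $\nabla^l\bar f_\eps(I_*)\to\nabla^l\bar f(I_*)$ for $2\leq l\leq m$. There are $c,C>0$ and an open ball $B_*\subset B$ such that, for small $\eps>0$, every solution with $I(0)\in B_*$ satisfies
\[ |I(t)-I(0)|\leq C\Delta^{-1},\qquad|t|\leq\eps^{-1}\exp\exp(c\Delta). \]
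\end{theorem}

\begin{thmc}
Assume \eqref{Hnon}, $(G3')$ and $\bar f_\eps\to\bar f$ in $C^m(\bar B)$. Then the same conclusion holds with $B$ in place of $B_*$.
\end{thmc}

\subsection{Comments on the statements}\label{comments}

The estimates of \cite{Bou16} involve $\Delta_\alpha(c'\eps^{-1})$ for some $c'>0$; we obtain them with $c'=1$. We do not treat the variants mentioned there in remarks (lower regularity, quasi-convexity). Three further points should be noted when comparing with the arXiv version of that paper.

First, its stability time is printed with a minus sign inside the double exponential. This is a misprint, and we prove the intended, stronger, estimate.

Second, in Theorem 1' the Hamiltonian is not defined beyond $\bar B$. A solution that reaches $\partial B$ before time $\tau$ is understood to stop there.

Third, it asks that $\mathcal K_\eps\subset\T^n\times B_*$ in Theorem~\ref{thm2}, and likewise in Theorem 2'. This cannot be achieved in general: the tori must be allowed to cross the boundary slightly, as above. Indeed, let $\alpha$ be Diophantine, and let $f_\eps=f$ be a fixed small multiple of $\frac12I\cdot I+\cos2\pi\theta_1$. Then $(\theta_1,I_1)$ is a rotating pendulum, and $I_1$ oscillates with an amplitude of order $\eps$ on every orbit. An invariant subset of $\T^n\times B_*$ therefore misses a measure at least of order $\eps$, whereas $e^{-c\Delta}=o(\eps)$.

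\section{Normal forms}\label{s3}

For $y\in\R^n$, let $D_\rho(y)=\{I\in\R^n\;|\;|I-y|\leq\rho\}$ and
\[ V_{\sigma,\rho}(y)=\{(\theta,I)\in\C^n/\Z^n\times\C^n\;|\;|\mathrm{Im}\,\theta|<\sigma,\ |I-y|<\rho\}. \]
Real-analytic means holomorphic, and real at real points. The notation $X\lesssim Y$ means $X\leq CY$, where $C$ depends on the fixed data but not on $\eps$, nor on the parameter $\nu$ and the index $j$ used below.

\begin{proposition}\label{nf}
Let $0<3\delta<\sigma\leq1$, $0<\rho\leq1$, $K\geq1$, $\gamma,\nu>0$, and let $\Lambda$ be a subspace of $\R^n$. Let $H=h(I)+F(\theta,I)$ be real-analytic on $V_{\sigma,16\rho}(y)$, with $|\nabla^2h|\leq M$, $|F|\leq\nu$ and
\[ |k\cdot\nabla h(y)|\geq\gamma\qquad\text{for }k\in\Z^n\setminus\Lambda,\ |k|\leq K. \]
Put $\eta=3(4/\delta)^n\nu$ and $\lambda=\eta/(\gamma\delta\rho)$. Put $p=1$ if $\Lambda=\{0\}$ and $p=2$ otherwise, and assume
\begin{equation}\label{small}
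K^p(M\rho/\gamma+\lambda)\leq c_0:=2^{-n-6}/n.
\end{equation}
Then there is a real-analytic symplectic embedding $\Phi:V_{\sigma-3\delta,2\rho}(y)\to V_{\sigma,16\rho}(y)$, whose real image contains $\T^n\times D_\rho(y)$, such that
\[ H\circ\Phi=h+Z+R,\qquad|Z|\leq\eta,\qquad|R|\leq2^{-\delta K}\eta,\qquad|\Phi-\Id|\leq\lambda, \]
and $Z$ has only harmonics $k\in\Lambda$.
\end{proposition}

\begin{proof}
Take $y=0$ and put $\omega=\nabla h(0)$. We work in the Banach algebra of Fourier--Taylor series
\[ G=\sum_{k,l}G_{k,l}\,e^{2\pi ik\cdot\theta}J^l,\qquad\|G\|=\sum_{k,l}|G_{k,l}|\,e^{2\pi(\sigma-\delta)|k|_1}(4\rho)^{|l|_1}. \]
This norm dominates the supremum on $V_{\sigma-\delta,4\rho}$. For a vector we take the largest norm of a component. Suppose that $G$ is bounded and holomorphic on $V_{\sigma,16\rho}$, and that $\|u\|\leq4\rho$. Then $\|J+u\|\leq8\rho$, and Cauchy's bounds on the coefficients of $G$ give
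\begin{equation}\label{comp}
\|G(\theta,J+u)\|\leq\sup|G|\sum_{k,l}e^{-2\pi\delta|k|_1}2^{-|l|_1}\leq(4/\delta)^n\sup|G|.
\end{equation}
If $G$ does not depend on $\theta$, the factor $(4/\delta)^n$ can be replaced by $2^n$.

\emph{The equation.} Let $\mathcal T$ be the truncation to the terms with $|k|\leq K$ and $|l|\leq K$. Let $\mathcal B$ be the finite-dimensional ball of real series $W$ with $\mathcal TW=W$ and $\|W\|\leq\eta$. For $W\in\mathcal B$ define
\[ Z=\sum_{k\in\Lambda,\,l}W_{k,l}\,e^{2\pi ik\cdot\theta}J^l,\qquad S=-\sum_{k\notin\Lambda,\,l}\frac{W_{k,l}}{2\pi i\,k\cdot\omega}\,e^{2\pi ik\cdot\theta}J^l,\qquad u=\partial_\theta S,\qquad v=\partial_JS, \]
the sums being over $|k|,|l|\leq K$. Then $\omega\cdot u=Z-W$ and $\|S\|\leq\eta/(2\pi\gamma)$. Because $S$ is a polynomial,
\[ \|u\|\leq K\eta/\gamma\leq\rho,\qquad\|v\|\leq K\|S\|/(4\rho)\leq K\lambda/(2\pi). \]
We have the identity
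\begin{equation}\label{HJ}
H(\theta,J+u)=h(J)+Z(\theta+v,J)+E,\qquad E=N(W)-W,
\end{equation}
where
\[ N(W)=F(\theta,J+u)+\int_0^1\big(\nabla h(J+tu)-\omega\big)\cdot u\,dt+\big(Z(\theta,J)-Z(\theta+v,J)\big). \]

\emph{The fixed point.} Each of the three terms of $N(W)$ has norm at most $\eta/3$. For the first, this is \eqref{comp}. For the second, $|\nabla h-\omega|\leq16M\rho$ gives the bound $n2^n\cdot16M\rho\cdot K\eta/\gamma\leq\eta/4$. The third vanishes if $\Lambda=\{0\}$. Otherwise $\|2\pi k\cdot v\|\leq nK^2\lambda\leq nc_0$ for $|k|\leq K$, so its norm is at most
\[ \|Z\|\max_{|k|\leq K}\|e^{2\pi ik\cdot v}-1\|\leq\eta(e^{nc_0}-1)\leq\eta/3. \]
All these series are real and converge uniformly on $\mathcal B$. Hence $\mathcal TN$ maps $\mathcal B$ continuously into itself, and by Brouwer's theorem it has a fixed point $W$. For this $W$, the error $E=N(W)-\mathcal TN(W)$ has norm at most $\eta$ and contains only terms with $|k|>K$ or $|l|>K$. Therefore
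\[ |E|\leq\max(e^{-2\pi\delta K},2^{-K})\,\eta\leq2^{-\delta K}\eta\qquad\text{on }V_{\sigma-2\delta,2\rho}. \]

\emph{The transformation.} Since $\|S\|\leq\lambda\delta\rho$, Cauchy's estimates on $V_{\sigma-2\delta,2\rho}$ give
\[ |u|\leq\lambda\rho,\qquad|v|\leq\lambda\delta,\qquad|\partial_Ju|,\ |\partial_\theta v|\leq n\lambda\leq1/2. \]
For $(\varphi,J)\in V_{\sigma-3\delta,2\rho}$, the contraction principle on $\{|\theta-\varphi|\leq\delta\}$ solves $\varphi=\theta+v(\theta,J)$ for $\theta$. Set $\Phi(\varphi,J)=(\theta,J+u(\theta,J))$. This is the symplectic map generated by $\theta\cdot J+S$. It is injective because $J\mapsto J+u(\theta,J)$ is. For $(\theta,I)\in\T^n\times D_\rho(0)$, the contraction principle on $D_{\rho/2}(I)$ solves $I=J+u(\theta,J)$, which gives the claim about the image. Finally, \eqref{HJ} is the required normal form, with $R(\varphi,J)=E(\theta,J)$.
\end{proof}

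The first application is to the linear Hamiltonian itself.

\begin{proposition}\label{first}
Assume \eqref{Hnon}, and let $I_*\in\bar B$. There is $c_*>0$ such that, for small $\eps$, there is a real-analytic symplectic embedding $\Phi:V_{s/2,r/8}(I_*)\to V_{s,r}(I_*)$, whose real image contains $\T^n\times D_{r/16}(I_*)$, with
\[ \eps^{-1}H\circ\Phi=h(I)+F(\theta,I),\qquad|F|\leq e^{-c_*\Delta},\qquad|\Phi-\Id|\lesssim\Delta^{-1}. \]
Moreover, for complex $I$ with $|I-I_*|<r/16$ and for each fixed $l\geq2$,
\begin{equation}\label{jets}
|\nabla h(I)|\geq1,\qquad|\nabla^lh(I)|\lesssim1,\qquad|\nabla^lh(I)-\nabla^l\bar f_\eps(I_*)|\lesssim|I-I_*|+\Delta^{-1}.
\end{equation}
\end{proposition}

\begin{proof}
In Proposition~\ref{nf} take $y=I_*$, $\sigma=s$, $\delta=s/6$, $\rho=r/16$, $\Lambda=\{0\}$, $M=0$, $\nu=\eps$ and $\gamma=\eps\Delta$. Then $\lambda=C_1/\Delta$ for a constant $C_1>1$. Choose $K=c_0\Delta/C_1$. Condition \eqref{small} holds, $1\leq K<\Delta$ for small $\eps$, and \eqref{div} bounds the divisors. Put $h=\eps^{-1}(\alpha\cdot I+Z(I))$ and $F=\eps^{-1}R$. The bounds on $F$ and $\Phi$ follow.

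Now average \eqref{HJ} over $\theta\in\T^n$. Since $u$ has mean zero and $|u|\leq\lambda$,
\[ \eps^{-1}Z(J)=\int_{\T^n}\big(f_\eps(\theta,J+u)-\eps^{-1}E\big)\,d\theta=\bar f_\eps(J)+O(\Delta^{-1}),\qquad|J-I_*|<r/8. \]
Cauchy's estimates give \eqref{jets}; for the first inequality, note that $\nabla h=\eps^{-1}\alpha+O(1)$.
\end{proof}

\section{Proofs of Theorem~\ref{thm1} and Theorem 1'}\label{s4}

During a time $c_2\eps^{-1}$ a solution stays $c_2$-close to the linear flow, so its drift can be computed along that flow.

\begin{proof}[Proof of Theorem~\ref{thm1}]
Fix $c_2>0$ and put $\tau=c_2\eps^{-1}$. Consider a solution that starts at $(\theta_0,I_0)$ and stays in $\T^n\times B$ for $0\leq t<\tau$. It is within $\eps t$ of $(\theta_0+t\alpha,I_0)$, and $\partial_\theta f_\eps$ is $2n$-Lipschitz. Integrating $\dot I=-\eps\partial_\theta f_\eps$, we get
\[ \Big|I(\tau)-I_0+\frac{c_2}{\tau}\int_0^\tau\partial_\theta f_\eps(\theta_0+t\alpha,I_0)\,dt\Big|\leq nc_2^2. \]
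By the Kronecker--Weyl theorem, $\tau^{-1}\int_0^\tau g(t\tilde\alpha)\,dt$ tends to the mean of $g$ as $\tau\to\infty$, for every $g\in C^0(\T^{n-d})$. The convergence is uniform on compact sets of functions, in particular on the $2n$-Lipschitz functions bounded by $1$. The time average above is thus $\partial_\theta\bar f_\eps(\bar\theta_0,I_0)+o(1)$ as $\eps\to0$, uniformly in $(\theta_0,I_0)$. Consequently, if $\zeta>0$ and $c_2\leq\zeta/(4n)$ are fixed and $\eps$ is small,
\begin{equation}\label{drift}
|\partial_{\bar\theta}\bar f_\eps(\bar\theta_0,I_0)|\geq\zeta\quad\Longrightarrow\quad|I(\tau)-I_0|\geq c_1:=\zeta c_2/2.
\end{equation}

Take $3\zeta=|\partial_{\bar\theta}\bar f(\bar\theta_*,I_*)|$, and take $c_2\leq\zeta/(4n)$ so small that $D_{2c_2}(I_*)\subset B$. Let $B_*$ be the open ball of radius $c_2$ about $I_*$. Then $B_*\subset B-c_1$, and solutions with $I_0\in B_*$ stay in $\T^n\times B$ up to time $\tau$. For small $\eps$ we have $|\partial_{\bar\theta}\bar f_\eps(\bar\theta_*,I_0)|\geq2\zeta-2nc_2\geq\zeta$ on $B_*$. So \eqref{drift} applies with $\bar\theta_0=\bar\theta_*$.
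\end{proof}

\begin{proof}[Proof of Theorem 1']
The continuous function $I\mapsto\max_{\bar\theta}|\partial_{\bar\theta}\bar f(\bar\theta,I)|$ has a positive minimum $2\zeta$ on $\bar B$. Take $c_2=\zeta/(4n)$. For small $\eps$, every $I_0\in B-c_1$ admits an angle $\bar\theta_0$ satisfying the hypothesis of \eqref{drift}. Either \eqref{drift} applies to the corresponding solution, or this solution reaches $\partial B$ before time $\tau$. In both cases its action has moved by at least $c_1$.
\end{proof}

\section{Proofs of Theorem~\ref{thm2} and Theorem 2'}\label{s5}

After Proposition~\ref{first} the perturbation has size $\nu=e^{-c_*\Delta}$, so any positive power of $\nu$ will do as a measure estimate. The classical KAM theorem gives the power $1/2$. A smaller power follows directly from Proposition~\ref{nf}.

\begin{proposition}\label{kam}
Fix $0<\sigma\leq1$, $\zeta>0$ and a real invertible matrix $A$, and put $\kappa=|A^{-1}|^{-1}$. Let $H=h(I)+F(\theta,I)$ be real-analytic on $V_{\sigma,3\zeta}(I_*)$, with $|\nabla^2h-A|\leq\kappa/4$ and $|F|\leq\nu$. Suppose that $\nu$ is small in terms of $n,\sigma,\zeta,A$. Then, outside a set of measure $\lesssim\nu^{1/20}$, every point of $\T^n\times D_\zeta(I_*)$ lies on a real-analytic Lagrangian quasi-periodic invariant torus, on which $I$ varies by at most $\nu^{1/10}$.
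\end{proposition}

\begin{proof}
For $j\geq0$ put
\[ \rho_j=\nu^{3^j/10},\qquad K_j=\rho_j^{-1/(2n)},\qquad\delta_j=2^{-j-4}\sigma,\qquad\sigma_j=(1+2^{-j})\sigma/2. \]
Thus $\rho_{j+1}=\rho_j^3$ and $\sigma_{j+1}=\sigma_j-4\delta_j$. For small $\nu$ and all $j$,
\begin{equation}\label{scales}
3\cdot4^n\delta_j^{-n-1}\leq\rho_j^{-1},\qquad2^{-\delta_jK_j}\leq\rho_{j+1}^{10}.
\end{equation}
A \emph{chart of order $j$} is a real-analytic symplectic embedding $\Gamma_j$ of some $V_{\sigma_j,2\rho_j}(y_j)$ into the domain of $H$, together with a decomposition
\[ H\circ\Gamma_j=h_j(I)+F_j(\theta,I),\qquad|F_j|\leq\rho_j^{10},\qquad|\nabla^2h_j-A|\leq\kappa/2-\rho_j. \]
Its \emph{core} is $\Gamma_j(\T^n\times D_{\rho_j}(y_j))$. We start with $O(\rho_0^{-n})$ charts of order $0$, with $\Gamma_0=\Id$ and $y_0\in D_\zeta(I_*)$, whose cores cover $\T^n\times D_\zeta(I_*)$.

\emph{Refining a chart.} Call $y\in D_{\rho_j}(y_j)$ good if $|k\cdot\nabla h_j(y)|\geq\rho_j^2$ for $0<|k|\leq K_j$. At a good point $y_{j+1}$, apply Proposition~\ref{nf} to $h_j+F_j$ with $\Lambda=\{0\}$, $\rho=2\rho_{j+1}$, $\gamma=\rho_j^2$ and $\sigma_j,\delta_j,K_j$. By \eqref{scales} we have $\eta\leq\delta_j\rho_j^9$ and $\lambda\leq\rho_j^4$. The left side of \eqref{small} is thus $O(K_j\rho_j)$, which is small. We obtain $\Phi_j$, $h_{j+1}=h_j+Z$ and $F_{j+1}=R$, with $|F_{j+1}|\leq\rho_{j+1}^{10}$. On $V_{\sigma_{j+1},2\rho_{j+1}}(y_{j+1})$, Cauchy's estimates give
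\begin{equation}\label{step}
|\Phi_j-\Id|\leq\rho_j^4,\qquad|D\Phi_j-\Id|\lesssim\rho_j,\qquad|\nabla Z|+|\nabla^2Z|\lesssim\rho_j^3.
\end{equation}
So $\Gamma_{j+1}=\Gamma_j\circ\Phi_j$ is a chart of order $j+1$, and its core contains $\Gamma_j(\T^n\times D_{\rho_{j+1}/2}(y_{j+1}))$. Let $y_{j+1}$ run through a maximal $\rho_{j+1}/2$-separated set of good points. This gives $O((\rho_j/\rho_{j+1})^n)$ refinements of $\Gamma_j$, whose cores cover $\Gamma_j(\T^n\times\{\text{good points}\})$.

\emph{The measure.} On $D_{\rho_j}(y_j)$ the map $\nabla h_j$ is bi-Lipschitz, with constants depending only on $A$. Its image has diameter $O(\rho_j)$, and each $k$ excludes from it a slab of width at most $2\rho_j^2$. The points that are not good therefore have measure $\lesssim K_j^n\rho_j^{n-1}\rho_j^2=\rho_j^{n+1/2}$. For some constant $C$, we have constructed at most $C^{j+1}\rho_j^{-n}$ charts of order $j$, and they preserve volume. Hence, outside a set of measure
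\[ \lesssim\sum_{j\geq0}C^{j+1}\rho_j^{1/2}\lesssim\nu^{1/20}, \]
each $z\in\T^n\times D_\zeta(I_*)$ lies in the cores of an infinite sequence of successive refinements $\Gamma_j$.

\emph{The torus through $z$.} The centres $y_j$ converge to a point $y$ with $|y-y_j|\leq\frac32\rho_j$. By \eqref{step} and the chain rule, $|D\Gamma_j-\Id|\leq1/2$ for all $j$, and so $|\Gamma_{j+1}-\Gamma_j|\leq2\rho_j^4$. Thus $\Gamma_j(\cdot,y)$ converges uniformly on $\{|\mathrm{Im}\,\theta|<\sigma/2\}$ to a map $\psi(\theta)=(\theta,y)+O(\rho_0^4)$. On $\T^n$, this map is an embedding by the bound on $D\Gamma_j$, and it is Lagrangian as a $C^1$ limit of Lagrangian embeddings. Its image contains $z$, which is within $O(\rho_j)$ of $\Gamma_j(\T^n\times\{y\})$.

By \eqref{step} again, $\nabla h_j(y)$ converges to a vector $\omega$ with $|\omega-\nabla h_j(y_{j+1})|\lesssim\rho_j^3$. Hence $|k\cdot\omega|\geq\rho_j^2/2$ for $0<|k|\leq K_j$ and all $j$, so $\omega$ is non-resonant. Finally, the Hamiltonian vector fields satisfy $X_H\circ\Gamma_j=D\Gamma_j\,X_{h_j+F_j}$, and $X_{F_j}=O(\rho_j^9)$ on $\T^n\times\{y\}$. In the limit $X_H\circ\psi=D\psi\,\omega$. So $\psi(\T^n)$ is invariant and carries the linear flow of frequency $\omega$.
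\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Take $\Phi$, $h$ and $F$ from Proposition~\ref{first}. By \eqref{jets}, there is a fixed $\zeta\leq r/48$ such that, for all small $\eps$, Proposition~\ref{kam} applies to $h+F$ with $A=\nabla^2\bar f(I_*)$, $\sigma=s/2$ and $\nu=e^{-c_*\Delta}$. Let $B_*$ be the open ball of radius $\zeta/2$ about $I_*$; it lies in $B$ if $\zeta$ is small. For small $\eps$ we have $\T^n\times B_*\subset\Phi(\T^n\times D_\zeta(I_*))$. The map $\Phi$ is real-analytic and symplectic, moves points by $O(\Delta^{-1})$, and sends the invariant tori of $h+F$ to invariant tori of $H$. Take for $\mathcal K_\eps$ the union of those images that meet $\T^n\times B_*$. The measure estimate holds with $c=c_*/20$.
\end{proof}

\begin{proof}[Proof of Theorem 2']
Except for the inclusion $B_*\subset B$, the preceding proof works at every $I_*\in\bar B$. Cover $\bar B$ by finitely many of the balls $B_*$, and keep the tori that meet $\T^n\times B$.
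\end{proof}

\section{Proofs of Theorem~\ref{thm3} and Theorem 3'}\label{s6}

This section is independent of the previous two. Here also any positive exponents are enough. We can therefore use widely separated scales, and the Nekhoroshev estimate becomes a short induction.

\begin{proposition}\label{nek}
Fix $m\geq2$, $0<\sigma\leq1$, $0<\xi_0<\zeta$ and $M,\kappa>0$. Let $H=h(I)+F(\theta,I)$ be real-analytic on $V_{\sigma,3\zeta}(I_*)$, with $|\nabla^2h|\leq M$ and $|F|\leq\nu$. Assume that at every $I\in D_{2\zeta}(I_*)$ we have $|\nabla h(I)|\geq1$ and
\begin{equation}\label{steep}
\max_{0\leq\ell\leq\xi}\ \min_{x\in\Lambda,\ |x|=\ell}\big|\Pi_\Lambda\big(\nabla h(I+x)-\nabla h(I)\big)\big|\geq\kappa\xi^{m-1}
\end{equation}
for all subspaces $\{0\}\neq\Lambda\subsetneq\R^n$ and all $0<\xi\leq\xi_0$. Put $b=1/(3m^{n-1})$ and $K=\nu^{-b/(2n+3)}$. If $\nu$ is small in terms of $n$ and the fixed constants, every solution with $I(0)\in D_\zeta(I_*)$ satisfies
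\[ |I(t)-I(0)|<\nu^b,\qquad|t|\leq2^{\sigma K/6}. \]
\end{proposition}

\begin{proof}
For $0\leq j\leq n-1$ put $\rho_j=\nu^{1/(3m^j)}$, so that
\[ \rho_0^3=\nu,\qquad\rho_{j-1}=\rho_j^m,\qquad\rho_j\leq\rho_{n-1}=\nu^b=K^{-2n-3}. \]
The resonances of $I$ at scale $j$ span the space
\[ \Lambda_j(I)=\mathrm{span}\{k\in\Z^n\;|\;|k|\leq K,\ |k\cdot\nabla h(I)|<K^3\rho_j\}. \]
If it is not $\{0\}$, let the rows of a matrix $L$ be a basis chosen among these vectors $k$. The projection onto it is $L^T(LL^T)^{-1}L$, and $\det LL^T$ is a positive integer. By Cramer's rule,
\begin{equation}\label{gram}
|\Pi_{\Lambda_j(I)}\nabla h(I)|\lesssim K^{2n-1}\cdot K^3\rho_j=K^{2n+2}\rho_j.
\end{equation}
The right side is at most $1/K$, while $|\nabla h|\geq1$. So $\dim\Lambda_{n-1}(I)\leq n-1$ throughout $D_{2\zeta}(I_*)$.

\medskip
\emph{Claim. Let $0\leq j\leq n-1$ and $T\leq2^{\sigma K/6}$, and let a solution have $I(t)\in D_{2\zeta}(I_*)$ on $[0,T]$. If $\dim\Lambda_j(I(0))\leq j$, then $|I(t)-I(0)|<\rho_j$ on $[0,T]$.}
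\medskip

The case $j=n-1$ proves the proposition for $t\geq0$: since $\rho_{n-1}<\zeta$, the action cannot reach the boundary of $D_{2\zeta}(I_*)$. For $t\leq0$, replace $H$ by $-H$.

We prove the claim by induction on $j$. Suppose that it fails for $j$ and holds for all smaller indices. Put $y=I(0)$ and $\Lambda=\Lambda_j(y)$, and decrease $T$ to the first time at which $|I(T)-y|=\rho_j$.

\emph{The action moves along $\Lambda$.} Apply Proposition~\ref{nf} at $y$ with $\rho=\rho_j$, $\gamma=K^3\rho_j$ and $\delta=\sigma/6$. Here $\lambda\lesssim\rho_0/K^3$, so the left side of \eqref{small} is $O(1/K)$. Up to time $T$ the solution stays in the image of $\Phi$. Its new action obeys $\dot J=-\partial_\varphi Z-\partial_\varphi R$, where $\partial_\varphi Z\in\Lambda$ and $T|\partial_\varphi R|\lesssim\nu$. Therefore $x(t):=\Pi_\Lambda(I(t)-y)$ satisfies
\begin{equation}\label{plane}
|I(t)-y-x(t)|\leq C(\lambda+\nu)\leq\rho_0/4,\qquad0\leq t\leq T.
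\end{equation}
In particular $|x(T)|\geq3\rho_j/4$, so $\Lambda\neq\{0\}$. For $j=0$ this is already a contradiction. Let now $j\geq1$.

\emph{The orbit loses a resonance.} The continuous function $|x(t)|$ takes every value in $[0,\rho_j/4]$. By \eqref{steep} with $\xi=\rho_j/4$, and by \eqref{plane}, there is a time $t_1\in[0,T]$ with $|I(t_1)-y|\leq\rho_j/2$ and
\[ \big|\Pi_\Lambda\big(\nabla h(I(t_1))-\nabla h(y)\big)\big|\geq\kappa(\rho_j/4)^{m-1}-O(\rho_0)\gtrsim\rho_j^{m-1}. \]
Here we used $\rho_0\leq\rho_j^m$. Thus, for $t_*=0$ or $t_*=t_1$, the point $y'=I(t_*)$ satisfies
\begin{equation}\label{exit}
|y'-y|\leq\rho_j/2,\qquad|\Pi_\Lambda\nabla h(y')|\gtrsim\rho_j^{m-1}.
\end{equation}
For $k\in\Z^n\setminus\Lambda$ with $|k|\leq K$, we have $|k\cdot\nabla h(y')|\geq K^3\rho_j-nMK\rho_j\geq K^3\rho_{j-1}$. Hence $\Lambda_{j-1}(y')\subset\Lambda$. If the two spaces were equal, \eqref{gram} would give
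\[ |\Pi_\Lambda\nabla h(y')|\lesssim K^{2n+2}\rho_j^m\leq\rho_j^{m-1}/K, \]
contrary to \eqref{exit}. So $\dim\Lambda_{j-1}(y')\leq j-1$.

The induction hypothesis, applied on $[t_*,T]$, now gives $|I(T)-y'|<\rho_{j-1}$. Then $|I(T)-y|<\rho_{j-1}+\rho_j/2<\rho_j$, which contradicts the choice of $T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}]
Take $\Phi$, $h$ and $F$ from Proposition~\ref{first}. We check \eqref{steep} by a Taylor expansion, as in \cite{BFN15}. By \eqref{jets}, there is a fixed $\zeta\leq r/48$ such that, for small $\eps$ and all $I\in D_{2\zeta}(I_*)$, the polynomial $P=T_2^mh(I)$ lies in the neighbourhood of $T_2^m\bar f(I_*)$ given by Definition~\ref{ss}. Also by \eqref{jets},
\[ \nabla h(I+x)-\nabla h(I)=\nabla P(x)+O(|x|^m),\qquad|x|<\zeta, \]
uniformly in $I$ and $\eps$. So \eqref{steep} holds once the constant $\kappa$ of Definition~\ref{ss} is halved and $\xi_0$ is decreased, independently of $\eps$. Proposition~\ref{nek} therefore applies to $h+F$ with $\sigma=s/2$ and $\nu=e^{-c_*\Delta}$. In it $K=e^{2c\Delta}$, where $c=bc_*/(4n+6)$.

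Let $B_*$ be the open ball of radius $\zeta/2$ about $I_*$; it lies in $B$ if $\zeta$ is small. For small $\eps$, a solution of $H$ with $I(0)\in B_*$ has the form $\Phi(z(\eps t))$, where $z$ is a solution of $h+F$ starting in $\T^n\times D_\zeta(I_*)$. Hence
\[ |I(t)-I(0)|\leq\nu^b+2\sup|\Phi-\Id|\lesssim\Delta^{-1},\qquad|t|\leq\eps^{-1}2^{sK/12}. \]
For small $\eps$, this time exceeds $\eps^{-1}\exp\exp(c\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem 3']
Except for the inclusion $B_*\subset B$, the preceding proof works at every $I_*\in\bar B$. Finitely many of the balls $B_*$ cover $\bar B$, and we take the worst of the corresponding constants.
\end{proof}

\end{document}
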